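\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Capa}{Cap}

\title{L\'evy processes conditioned to be absorbed at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kyprianou, Rivero and Satitkanitkul \cite{KRS} showed that a real stable process of index $\alpha<1$, conditioned to enter smaller and smaller intervals around a point, converges to a process that is absorbed continuously at that point. We consider the same problem for any L\'evy process in $\R^d$ that does not return to its point of issue. No scaling, isotropy or Green function is assumed, and the potential measure $U$ may be singular. We show that conditioning to \emph{hit} a small ball around $y$ before an exponential time leads to the bridge that \emph{ends} at $y$. The convergence always holds in $U$-measure. It holds for $U$-almost every $y$ if $U$ is absolutely continuous or if a logarithmic transience condition is met; the latter covers every subordinator that is not compound Poisson. When $U$ has a density, we give a necessary and sufficient condition for convergence at a prescribed point. We deduce that every transient strictly stable process, whatever its spectral measure, can be conditioned in this way at every point where its Green function is positive and finite. The main tool is a differentiation theorem for hitting probabilities.
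\end{abstract}

\section{Introduction}

Our subject is the conditioning of a L\'evy process to visit a point which, left to itself, it would typically miss. We first fix notation and describe the candidate for the conditioned process.

\subsection{Potential measures and bridges}\label{ss:pot}

Let $X$ be a L\'evy process in $\R^d$. We write $\P_x$ and $\P_\nu$ for its law when issued from a point $x$ or a finite measure $\nu$, and $\P=\P_0$. Let $\zeta$ be an independent exponential time of rate $q\ge0$. When $q=0$ we set $\zeta=\infty$ and assume that $X$ is transient. Balls $B(y,r)$ are open, and $B_r=B(0,r)$. For an open set $O$, let $T_O=\inf\{t\ge0:X_t\in O\}$. Define
\[
U^\lambda(\dd y)=\E\int_0^\zeta \e^{-\lambda t}\1_{(X_t\in\dd y)}\,\dd t,\qquad U=U^0,\qquad \nu U^\lambda=\nu*U^\lambda .
\]
The parts of $U$ coming from times $t\le\tau$ and $t>\tau$ are denoted by $U_{\le\tau}$ and $U_{>\tau}$. Two quantities appear throughout:
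\[
G(r)=U(B_r),\qquad H_r(y)=\P(T_{B(y,r)}<\zeta).
\]

Write $X^s=(s,(X_{t\wedge s})_{t\ge0})$ for the path stopped at time $s$. It belongs to the product $\mathcal W$ of $[0,\infty)$ and the Skorokhod space. We give $\mathcal W$ the metric $|s-s'|+\varrho(w,w')$, where $\varrho$ induces the Skorokhod topology and is dominated by the uniform distance.

If $q>0$, then $X_\zeta$ has law $qU$. The \emph{bridge} $\P^y$ is the conditional law of $X^\zeta$ given $X_\zeta=y$, which is defined for $U$-almost every $y$. Equivalently, it is the Palm distribution at $y$ of the stopped path with respect to the occupation measure. Since $X$ does not jump at $\zeta$, the bridge is absorbed continuously at $y$.

When $U$ is absolutely continuous, the following facts are classical; see \cite[\S\S41--42]{Sato} and, for the last, Hunt's switching identity \cite[VI.1.16]{BG}.
\begin{itemize}
\item[(P1)] There is a unique version $u$ of the density of $U$ such that $x\mapsto u(y-x)$ is excessive for the process killed at $\zeta$. It is lower semicontinuous.
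\item[(P2)] Each bounded open set $O$ has an equilibrium measure $\mu_O$ on $\overline O$, whose mass $\Capa(O)$ is translation invariant, and $\P_x(T_O<\zeta)=\int u(w-x)\,\mu_O(\dd w)$ for all $x$.
\item[(P3)] If $O$ is open and $y\in O$, then $\E_x[u(y-X_{T_O});T_O<\zeta]=u(y-x)$ for all $x$.
\end{itemize}
In this case $\P^y$ is, for $U$-almost every $y$, the Doob $h$-transform with $h(x)=u(y-x)$.

\subsection{Conditioning on small sets}

The $h$-transform is easily written down. The question is whether it is what one obtains by conditioning the path to come close to $y$.

Continuous absorption was studied for real L\'evy processes killed on leaving a half-line by Chaumont \cite{Ch}, and for positive self-similar Markov processes by Chaumont and Rivero \cite{CR}. In \cite{KRS}, real self-similar Markov processes are treated by means of a Cram\'er estimate for the underlying Markov additive process. In higher dimensions, \cite{KPS} deals with isotropic stable processes and subsets of a sphere. For subordinators, \cite{KRSe} proves convergence when the potential density is continuous. Kallenberg \cite{Ka81,Ka99} formulated the general problem of approximating Palm distributions by conditioning a random set to hit a small set, and studied it for regenerative sets.

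If $u$ is continuous at $y$, then (P2) gives $H_r(y)\sim u(y)\Capa(B_r)$ at once. But $u$ need not exist, and it can be unbounded on every open set even for a stable process. To our knowledge, no result covering these situations was available.

The obstacle is that a hitting probability is not a measure of the ball. A path may graze $B(y,r)$ and spend almost no time in it. If $U$ is far from doubling at $y$, such paths could outnumber those that really approach $y$. We rule this out by comparing $H_r(y)$ with the integral of a kernel against $U$. The kernel increases along cones pointing towards $y$, and a Besicovitch-type argument applies to it.

\section{Main results}

The following assumption is in force from now on.

\begin{itemize}
\item[\bf(A):] $\P(X_t=0\text{ for some }t>0)=0$.
\end{itemize}

\noindent It excludes, for example, compound Poisson processes and real stable processes with $\alpha>1$, which hit points with positive probability. Lemma \ref{sojourn} shows that (A) implies $G(r)\to0$ and $U_{>\tau}(B_r)=o(G(r))$ as $r\downarrow0$, for each $\tau>0$. In one place we ask that $\tau$ may be taken to decrease logarithmically.

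\begin{itemize}
\item[\bf(B):] $U_{>\tau(r)}(B_r)=o(G(r))$ as $r\downarrow0$, where $\tau(r)=|\log G(r)|^{-4}$.
\end{itemize}

\noindent By the strong Markov property, (B) holds whenever the probability of visiting $B_r$ between times $\tau(r)$ and $\zeta$ tends to zero. Suppose, for instance, that $X$ takes its values in a pointed closed convex cone. A visit to $B_r$ after time $\tau$ forces $X$ to stay in $B_{Cr}$ until time $\tau$. This has probability at most $\e^{q\tau}G(Cr)/\tau$, and $G(Cr)\le C'G(r)$ by Lemma \ref{sojourn}. Hence (B) holds for all such processes satisfying (A), and in particular for every subordinator that is not compound Poisson.

For an open set $O$, let $\P^O$ be the law of $X^{T_O}$ under $\P(\,\cdot\mid T_O<\zeta)$. Convergence of laws on $\mathcal W$ is understood in the weak sense.

\begin{theorem}\label{one}
Let $X$ be a L\'evy process in $\R^d$ satisfying (A), and let $q>0$.
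\begin{enumerate}
\item[(a)] If (B) holds, or if $U$ is absolutely continuous, then for $U$-almost every $y$,
\begin{equation}\label{main}
\lim_{r\downarrow0}\P^{B(y,r)}=\P^y.
\end{equation}
Moreover, the balls may be replaced by any open sets $O_r\subset B(y,r)$ such that $\liminf_{r\downarrow0}\P(T_{O_r}<\zeta)/H_r(y)>0$.
\item[(b)] With no further assumption, \eqref{main} holds in $U$-measure. For $U$-almost every $y$, it holds along every sequence of radii for which $H_{2r}(y)/H_r(y)$ is bounded.
\item[(c)] With no further assumption, let $\Xi$ be independent with $\P(\Xi>x)=(1+x)^{-p}$, where $p>d$. Then, for $U$-almost every $y$, the process stopped on entering $B(y,r\Xi)$, and conditioned to enter it before $\zeta$, converges to $\P^y$ as $r\downarrow0$.
\end{enumerate}
\end{theorem}

The theorem applies to recurrent and transient processes alike, and it includes convergence of the absorption time. A fixed time horizon $t$ can be substituted for $\zeta$ by reweighting with $\e^{qT_O}\1_{(T_O<t)}$, provided that $\P^y(\zeta<t)>0=\P^y(\zeta=t)$. One case is left open: if $U$ has a singular part and (B) fails, we do not know whether (b) and (c) can be improved to (a).

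When a Green function exists, we can say exactly at which points the conditioning succeeds. In the next theorem $|\cdot|$ denotes volume, and $\mathcal F_S$ is generated by the killed path up to time $S$.

\begin{theorem}\label{two}
Suppose that (A) holds, $q\ge0$ and $U$ is absolutely continuous. Let $y\ne0$ satisfy $0<u(y)<\infty$. The following are equivalent, all limits being as $r\downarrow0$.
\begin{enumerate}
\item[(i)] $U(B(y,r))/|B_r|\to u(y)$.
\item[(ii)] $H_r(y)/\Capa(B_r)\to u(y)$.
\item[(iii)] For every $\delta\in(0,|y|)$, with $S=T_{B(y,\delta)}$, and uniformly over $A\in\mathcal F_S$,
\[
\P(A\mid T_{B(y,r)}<\zeta)\to\E\left[\frac{u(y-X_S)}{u(y)}\1_{(A,\,S<\zeta)}\right].
\]
\end{enumerate}
Under (i), statements (ii) and (iii) remain true when $B(y,r)$ is replaced by open sets $O_r\subset B(y,r)$ with $\liminf\Capa(O_r)/\Capa(B_r)>0$, and $\Capa(B_r)$ by $\Capa(O_r)$.
\end{theorem}

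Condition (i) can fail, so an exceptional set in Theorem \ref{one} is to be expected. Take $q=0$ and $z_n=4^{-n}$. Add to a stable subordinator of index $\alpha<1/2$ independent jumps of size $1+z_n$ at rate $z_n^{1-2\alpha}$, for each $n\ge1$. Let $U_0$ be the potential measure of the process killed at the first added jump. Its density is continuous at $1$, where it equals $u(1)$. Paths with one added jump contribute at least $z_n^{1-2\alpha}\,U_0*U_0([0,z_n))\ge cz_n$ to $U(B(1,2z_n))$. Thus (i), and with it (iii), fails at $y=1$.

\section{Remarks on the case of stable processes}

In this section $q=0$, and $X$ is a genuinely $d$-dimensional strictly stable process with index $\alpha\in(0,2)$, $\alpha<d$. Its spectral measure is arbitrary. The transition densities are bounded and continuous, and
\[
p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad u(x)=\int_0^\infty p_t(x)\,\dd t .
\]
Since $G(r)=cr^\alpha$ and $U_{>\tau}(B_r)=O(r^d)$, Lemma \ref{sojourn}(c) shows that (A) holds.

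The function $u$ can be very irregular; see \cite{PT,BS}. For example, if $X$ is symmetric and $2\alpha\le d-1$, then $u$ is infinite in the direction of each atom of the spectral measure, and the atoms may be dense. Nevertheless, scaling removes the exceptional set.

\begin{theorem}\label{stable}
Let $O$ be a non-empty bounded open set, $y\ne0$ and $O_r=y+rO$.
\begin{enumerate}
\item[(a)] If $0<u(y)<\infty$, then $X$ conditioned to hit $O_r$ converges as $r\downarrow0$, in the sense of Theorem \ref{two}(iii), to the $h$-transform with $h=u(y-\cdot)$. Furthermore,
\[
\P_{-Ry}(T_O<\infty)\sim R^{\alpha-d}\,u(y)\Capa(O),\qquad R\to\infty .
\]
\item[(b)] If $u(y)=\infty$, then absorption is instantaneous: $\P(T_{O_r}>\delta\mid T_{O_r}<\infty)\to0$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

For $d=1$, part (a) gives the $h$-function proportional to $|x|^{\alpha-1}$ on each half-line that appears in \cite{KRS}.

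\begin{proof}
(a) Because $\Capa(rO)=r^{d-\alpha}\Capa(O)$, it is enough, by scaling, to verify (i) of Theorem \ref{two}. Choose $t_0$ with $p_{t_0}(y)>0$, and then $K,c>0$ such that $p_{t_0}\ge c$ on $B(y,1/K)$. With $s=(Kr)^\alpha t_0$, scaling gives $p_s\ge c(Kr)^{-d}$ on $B(Kry,r)$. The Chapman--Kolmogorov equation then yields
\[
p_{t+s}((1+Kr)y)\ge c(Kr)^{-d}\,\P(X_t\in B(y,r)),\qquad t>0.
\]
Integrate over $t\le\delta$ and use scaling again. For all small $r$,
\[
\frac{U_{\le\delta}(B(y,r))}{|B_r|}\le C\int_0^{2\delta}p_t(y)\,\dd t,
\]
where $C$ does not depend on $\delta$. The right-hand side vanishes as $\delta\downarrow0$, since $u(y)<\infty$. The measure $U_{>\delta}$ has the continuous density $\int_\delta^\infty p_t\,\dd t$, so (i) follows.

(b) By (P2) and lower semicontinuity, $\P(T_{O_r}<\infty)/\Capa(O_r)\to\infty$. By (P2) and the Markov property at time $\delta$,
\[
\P(\delta<T_{O_r}<\infty)\le\Capa(O_r)\sup_x\int_\delta^\infty p_t(x)\,\dd t ,
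\]
and the supremum is finite.
\end{proof}

\section{Differentiation of hitting probabilities and the proof of Theorem \ref{one}}

Except in Lemma \ref{sojourn}, we take $q>0$ in this section. Put
\[
D_r(y)=\begin{cases}H_r(y)&\text{if (B) holds},\\ H_{2r}(y)&\text{otherwise}.\end{cases}
\]
For a finite measure $M$, let $\dd M/\dd U$ be the density of the part of $M$ that is absolutely continuous with respect to $U$. Theorem \ref{one} rests on the following estimate.

\begin{proposition}\label{key}
There is a constant $C$ such that, for every finite measure $\nu$, every $\lambda>0$ and $U$-almost every $y$,
\[
\limsup_{r\downarrow0}\frac{\E_\nu[\e^{-\lambda T_{B(y,r)}};\,T_{B(y,r)}<\zeta]}{D_r(y)}\le C\,\frac{\dd(\nu U^\lambda)}{\dd U}(y).
\]
\end{proposition}

We prove it after four lemmas. Until then, $T$ stands for $T_{B(y,r)}$. The first lemma collects standard comparisons between hitting probabilities and sojourn times.

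\begin{lemma}\label{sojourn}
Let $q,\lambda\ge0$ and $a\ge1$.
\begin{enumerate}
\item[(a)] $\sup_zU(B(z,ar))\le C_aG(r)$.
\item[(b)] $\displaystyle c\,\frac{\nu U^\lambda(B(y,r))}{G(r)}\le\E_\nu[\e^{-\lambda T};T<\zeta]\le\frac{\nu U^\lambda(B(y,2r))}{U^\lambda(B_r)}$.
\item[(c)] If $|z-y|\le r$, then $\P_z(X\text{ visits }B(y,r)\text{ during }(\tau,\zeta))\le U_{>\tau}(B_{3r})/G(r)$.
\item[(d)] Under (A), as $r\downarrow0$, we have $G(r)\to0$, and both $U_{>\tau}(B_{ar})$ and $(U-U^\lambda)(B_{ar})$ are $o(G(r))$ for each $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strong Markov property at the entrance time of $B(z,r/2)$ gives $U(B(z,r/2))\le G(r)$. Covering a larger ball by such balls gives (a). Parts (b) and (c) follow by applying the strong Markov property at the first entrance into $B(y,r)$, after time $0$ or $\tau$ respectively.

For (d), let $S_r$ be the first entrance time into $B_r$ after $\tau$. By (a), $U_{>\tau}(B_r)\le CG(r)\P(S_r<\zeta)$. If $S_r<\zeta$ for all $r$, then $S_r$ increases to a finite limit $S\ge\tau$; when $q=0$ this uses transience. Quasi-left-continuity gives $X_S=0$, so this event is null by (A). Hence $U_{>\tau}(B_r)=o(G(r))$. The other claims follow from (a) and the inequalities $G(r)\le\tau+U_{>\tau}(B_r)$ and $U-U^\lambda\le\lambda\tau U+U_{>\tau}$, since $\tau$ is arbitrary.
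\end{proof}

In the next three lemmas we assume (B), and we group the radii according to the size of $G$. For large $m$, let $r_m$ be the largest integer power of $1/2$ with $G(r_m)\le2^{-m}$. Define
\[
I_m=[r_{m+1},r_m),\qquad\tau_m=5m^{-4},\qquad b_m=m^{-3/2}.
\]
By Lemma \ref{sojourn}(a), $G(r)\asymp2^{-m}$ for $r_{m+1}/8\le r\le4r_m$. In particular $\tau(4r_m)\le\tau_m$ for large $m$, so (B) gives $U_{>\tau_m}(B_{4r_m})=o(2^{-m})$. Consequently, for large $m$,
\begin{equation}\label{short}
U_{\le\tau_m}(B_{r_{m+1}/8})\ge c2^{-m},
\end{equation}
and, for $r\in I_m$ and $|z-y|\le r$,
\begin{equation}\label{return}
\P_z(X\text{ visits }B(y,r)\text{ during }(\tau_m,\zeta))\le1/2 .
\end{equation}
From here on, $m$ is the index for which $r\in I_m$. The following lemma allows us to discard errors that are summable in $m$.

\begin{lemma}\label{negligible}
Let $W_m\ge0$ be random variables with $\sum_m\E_\nu[W_m^2]^{1/2}<\infty$. Then, for $U$-almost every $y$,
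\[
\E_\nu[W_m;T<\zeta]+\P_\nu(T<3b_m)=o(H_r(y)),\qquad r\downarrow0 .
\]
\end{lemma}

\begin{proof}
Cover $\R^d$ by the balls of radius $r_{m+1}$ centred on the lattice $d^{-1/2}r_{m+1}\mathbb Z^d$. Let $N(\sigma)$ be the number of them that $X$ visits before time $\sigma$.

After entering one of these balls, $X$ spends a mean time of at least $c2^{-m}$ in the doubled ball during the next $\tau_m$ units of time, by \eqref{short}. The doubled balls have bounded overlap. Therefore, uniformly in $z$,
\[
\E_zN(\zeta)\le C2^m,\qquad\E_zN(3b_m)\le Cb_m2^m .
\]
Ordering pairs of balls by their entrance times and using the strong Markov property, we also get $\E_zN(\zeta)^2\le C4^m$.

Fix $\eta>0$. Let $E_m$ be the set of $y$ such that, for some $r\in I_m$, the left-hand side in the statement exceeds $\eta H_r(y)$. By Besicovitch's covering theorem \cite[Theorem 2.7]{Mat}, which is equally valid for open balls, $E_m$ is covered by a bounded number of disjoint families of the corresponding balls $B(y,r)$.

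Consider one such family. Its radii are at least $r_{m+1}$, so each lattice ball meets a bounded number of its members. Hence at most $CN(\sigma)$ members are visited before $\sigma$. Also $U(B(y,r))\le C2^{-m}H_r(y)$ by Lemma \ref{sojourn}(b). It follows that the outer $U$-measure of $E_m$ is at most
\[
\frac{C2^{-m}}{\eta}\Big(\E_\nu[W_mN(\zeta)]+\E_\nu N(3b_m)\Big)\le\frac{C_\nu}{\eta}\Big(\E_\nu[W_m^2]^{1/2}+b_m\Big).
\]
This is summable, and the Borel--Cantelli lemma completes the proof.
\end{proof}

Let $L=\sup\{t<\zeta:X_t\in B(y,r)\}$, with $\sup\emptyset=0$. Since the ball is open, $\{L>0\}=\{T<\zeta\}$. On this event $T<L$, and $L$ is a limit from the left of times at which $X$ is in the ball. In particular $|X_{L-}-y|\le r$.

We wish to measure the time that the path spends near $X_{L-}$ just before $L$. Take $0<\sigma\le b$ and a continuous, compactly supported $f:\R^d\to[0,1]$. Set
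\[
Z_t=\int_0^\sigma f(X_t-X_{t-s})\,\dd s\quad(t\ge\sigma),\qquad J=\frac1b\int_b^{2b}Z_t\,\dd t .
\]
Exchangeability of increments lets us replace the value of $Z$ at the last passage time by the average $J$, which does not depend on the ball.

\begin{lemma}\label{swap}
For $\lambda\ge0$,
\[
\E_\nu[\e^{-\lambda L}Z_{L-};L>3b]=\E_\nu[\e^{-\lambda L}J;L>3b].
\]
\end{lemma}

\begin{proof}
Let $t>3b$ and $a\in[b,2b]$. Interchanging the increments of $X$ over the disjoint intervals $[a-\sigma,a]$ and $[t-\sigma,t]$ preserves the law of $X$ and the value of $X_t$. Thus $(Z_t,X_t)$ and $(Z_a,X_t)$ have the same law. Apply this with the function $z\mapsto\P_z(0<L\le\delta)$, and average over $a$. The Markov property gives
\[
\E_\nu[Z_t;t<L\le t+\delta]=\E_\nu[J;t<L\le t+\delta].
\]
Multiply by $\e^{-\lambda t}/\delta$, integrate over $t>3b$, and let $\delta\downarrow0$. The result follows by bounded convergence, because $Z$ has left limits. Explicitly, $Z_{L-}=\int_0^\sigma f(X_{L-}-X_{L-s})\,\dd s$.
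\end{proof}

We use Lemma \ref{swap} with $b=b_m$ and two choices of $(f,\sigma)$, marked by signs:
\begin{itemize}
\item $f^-$ equals $1$ on $B_{r_{m+1}/8}$ and $0$ off $B_{r_{m+1}/4}$, and $\sigma=\tau_m$;
\item $f^+$ equals $1$ on $B_{3r_m}$ and $0$ off $B_{4r_m}$, and $\sigma=2\tau_m$.
\end{itemize}
In both cases $Z$ is stationary, and $Z_t$ is distributed as $\int_0^\sigma f(X_s)\,\dd s$. By \eqref{short}, Lemma \ref{sojourn}(a) and the Markov property, $\E Z_t\asymp2^{-m}$ and $\E Z_t^2\le C4^{-m}$. Values of $Z$ at times at least $\sigma$ apart are independent, so $\mathrm{Var}(J)\le C4^{-m}\tau_m/b_m$. Hence
\begin{equation}\label{W}
\E J^\pm\asymp2^{-m},\qquad W_m^\pm:=\left|\frac{J^\pm}{\E J^\pm}-1\right|\quad\text{satisfies}\quad\E[(W_m^\pm)^2]^{1/2}\le Cm^{-5/4}.
\end{equation}
Lemma \ref{negligible} therefore applies to $W^\pm_m$.

Now introduce the kernel
\begin{equation}\label{kernel}
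g_r(x)=\P\big(\exists\,s<\tau_m:\ |X_s|<r/2,\ |x+X_s|<r\big),
\end{equation}
and write $\langle M,g_r\rangle_y=\int g_r(z-y)\,M(\dd z)$. The kernel is an average of indicators of sets of the form $\bigcup_{w\in K}B(-w,r)$, with $0\in K\subset B_{r/2}$. Proposition \ref{cover} in the Appendix thus shows that, for every finite measure $M$,
\begin{equation}\label{diff}
\limsup_{r\downarrow0}\frac{\langle M,g_r\rangle_y}{\langle U,g_r\rangle_y}\le\frac{\dd M}{\dd U}(y)\qquad\text{for $U$-almost every }y .
\end{equation}

\begin{lemma}\label{sandwich}
There is a constant $C$, not depending on $\nu$ or $\lambda$, such that for $U$-almost every $y$ and all small $r$,
\begin{align}
\E_\nu[\e^{-\lambda T};T<\zeta]&\le C2^m\langle\nu U^\lambda,g_r\rangle_y+o(H_r(y)),\label{upper}\\
2^m\langle U,g_r\rangle_y&\le CH_r(y).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{return} and the strong Markov property at $T$, for large $m$,
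\[
\E_\nu[\e^{-\lambda T};T<\zeta]\le4\,\E_\nu[\e^{-\lambda L};T<\zeta].
\]
Using $1\le J^-/\E J^-+W_m^-$ and Lemma \ref{swap}, we find
\[
\E_\nu[\e^{-\lambda L};T<\zeta]\le C2^m\,\E_\nu[\e^{-\lambda L}Z^-_{L-};L>3b_m]+\E_\nu[W_m^-;T<\zeta]+\P_\nu(T<3b_m).
\]
The last two terms are $o(H_r(y))$ by Lemma \ref{negligible}.

For the first term, suppose that $t\in(L-\tau_m,L)$ and $|X_t-X_{L-}|<r/4$. There is a time $v\in(t,L)$ with $X_v\in B(y,r)$ and $|X_v-X_{L-}|<r/4$. So the event
\[
A_t=\{\exists\,s<\tau_m:\ |X_{t+s}-X_t|<r/2,\ X_{t+s}\in B(y,r)\}
\]
occurs. This shows that $\e^{-\lambda L}Z_{L-}^-\le\int_0^\zeta\e^{-\lambda t}\1_{A_t}\,\dd t$ on $\{L>3b_m\}$. Given the past at time $t$, the event $A_t$ has probability $g_r(X_t-y)$. This proves \eqref{upper}.

For \eqref{lower}, note that $g_r(z-y)=0$ unless $|z-y|<3r/2$. By \eqref{return}, for large $m$,
\[
g_r(z-y)\le\P_z(T<\tau_m)\le4\,\P_z(0<L\le2\tau_m).
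\]
If $|X_t-y|<3r/2$, then $|X_{L-}-X_t|<3r_m$. Therefore
\begin{align*}
\langle U_{>3b_m},g_r\rangle_y&\le4\,\E\int_{3b_m}^\infty\1_{(|X_t-y|<3r/2,\ t<L\le t+2\tau_m)}\,\dd t\\
&\le4\,\E[Z^+_{L-};L>3b_m]=4\,\E[J^+;L>3b_m]\\
&\le C2^{-m}\big(H_r(y)+\E[W_m^+;T<\zeta]\big).
\end{align*}
The last expectation is $o(H_r(y))$ by Lemma \ref{negligible}. Finally, for $U$-almost every $y$ there is an $n$ with $(\dd U_{\le1/n}/\dd U)(y)<1/2$. By \eqref{diff}, $\langle U_{\le3b_m},g_r\rangle_y\le\frac12\langle U,g_r\rangle_y$ for all small $r$, and \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Under (B), combine \eqref{upper}, \eqref{lower} and \eqref{diff}. Otherwise, parts (a), (b) and (d) of Lemma \ref{sojourn} bound the ratio in the statement by
\[
C\,\frac{\nu U^\lambda(B(y,2r))}{U(B(y,2r))}
\]
for all small $r$, with $C$ independent of $\lambda$. Besicovitch's differentiation theorem \cite[Chapter 2]{Mat} then applies.
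\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\Psi:\mathcal W\to[0,1]$ be Lipschitz with constant $K$. Write $\Psi_s=\Psi(X^s)$ and $\varphi(y)=\int\Psi\,\dd\P^y$. We claim that, for $U$-almost every $y$,
\begin{equation}\label{core}
\sup_{O\subset B(y,r)}\big|\E[\Psi_{T_O}-\varphi(y);T_O<\zeta]\big|=o(D_r(y)),
\end{equation}
where the supremum is over open sets. The idea is to step back from $T_O$ by a short exponential time.

Fix $\lambda>0$. In this proof $T=T_O$, and
\[
k_O(z)=\E_z[\e^{-\lambda T};T<\zeta],\qquad k=k_{B(y,r)}\ge k_O .
\]
We have $1=\e^{-\lambda T}+\int_0^T\lambda\e^{-\lambda(T-a)}\,\dd a$. By the Markov property at time $a$, the expectation in \eqref{core} equals $A_1+A_2+A_3-A_4$, where
\begin{align*}
A_1&=\E[(\Psi_T-\varphi(y))\e^{-\lambda T};T<\zeta],\\
A_2&=\E\Big[\int_0^T\lambda\e^{-\lambda(T-a)}(\Psi_T-\Psi_a)\,\dd a;\,T<\zeta\Big],\\
A_3&=\lambda\,\E\int_0^\zeta(\Psi_a-\varphi(y))k_O(X_a)\,\dd a=\lambda\int(\varphi(z)-\varphi(y))k_O(z)\,U(\dd z),\\
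A_4&=\lambda\,\E\Big[\int_T^\zeta(\Psi_a-\varphi(y))k_O(X_a)\,\dd a;\,T<\zeta\Big].
\end{align*}
The second expression for $A_3$ is the definition of the bridges.

Lemma \ref{sojourn}(b) and the resolvent equation $\lambda U*U^\lambda=U-U^\lambda$ give
\[
|A_4|\le H_r(y)\,\frac{(U-U^\lambda)(B_{3r})}{U^\lambda(B_r)}=o(H_r(y)).
\]
For the other terms, take rational numbers $\eta>0$ and $\gamma$, and let $S=\inf\{t:t+|X_t-X_0|>\eta\}$. Define
\[
\nu_1=\delta_0,\qquad\nu_2=\lambda\int U(\dd z)\,\E_z[\e^{-\lambda S};S<\zeta,\ X_S\in\cdot\,],\qquad\nu_3=\lambda|\varphi-\gamma|\,U .
\]
If $T-a<S\circ\theta_a$, where $\theta_a$ is the time shift, then $X^T$ and $X^a$ are within distance $2\eta$. Using the strong Markov property at $S$ in the opposite case, we obtain
\[
|A_1|+|A_2|+|A_3|\le2K\eta H_r(y)+\int k\,\dd(\nu_1+\nu_2+\nu_3)+|\varphi(y)-\gamma|\,\lambda\int k\,\dd U .
\]

We now apply Proposition \ref{key} to $\nu_1,\nu_2,\nu_3$ and $\lambda U$. For the last of these, $\lambda U*U^\lambda\le U$. The density of $\nu_iU^\lambda$ with respect to $U$ at $y$ is $\E[Y_i\mid X_\zeta=y]$, where
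\begin{gather*}
Y_1=\e^{-\lambda\zeta},\qquad Y_2=\int_0^\zeta\lambda\e^{-\lambda(\zeta-a)}\1_{(S\circ\theta_a\le\zeta-a)}\,\dd a,\\
Y_3=\int_0^\zeta\lambda\e^{-\lambda(\zeta-a)}|\varphi(X_a)-\gamma|\,\dd a .
\end{gather*}
Since $\zeta$ is independent of $X$ and has a density, it is almost surely both a continuity point of $X$ and a Lebesgue point of $a\mapsto|\varphi(X_a)-\gamma|$. Hence, as $\lambda\to\infty$ through the integers,
\[
Y_1\to0,\qquad Y_2\to0,\qquad Y_3\to|\varphi(X_\zeta)-\gamma| ,
\]
boundedly and almost surely. Outside one $U$-null set, the upper limit of the left-hand side of \eqref{core} divided by $D_r(y)$ is therefore at most $2K\eta+2C|\varphi(y)-\gamma|$. Letting $\eta\to0$ and $\gamma\to\varphi(y)$ proves \eqref{core}.

Weak convergence on the separable space $\mathcal W$ is determined by countably many such $\Psi$. Thus \eqref{core} gives (a) under (B), as well as the second assertion of (b). By Lemma \ref{sojourn},
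\begin{equation}\label{doubling}
\frac{H_{2r}(y)}{H_r(y)}\le C\,\frac{U(B(y,4r))}{U(B(y,r))}.
\end{equation}
If $U$ is absolutely continuous, the right-hand side stays bounded as $r\downarrow0$ for $U$-almost every $y$. This completes (a).

In general, partition $\R^d$ into cubes of diameter $r/2$. On each cube $Q$ we have $U(B(y,r))\ge U(Q)$, and the $4r$-neighbourhoods of the cubes have bounded overlap. So the right-hand side of \eqref{doubling} is bounded in $L^1(U)$, uniformly in $r$. Together with \eqref{core}, this gives convergence in $U$-measure.

For (c), average \eqref{core} over the radius $r\Xi$. For every $\varepsilon>0$, the resulting error is at most $\varepsilon\,\E H_{2r\Xi}(y)+O(r^p)$. Since $H$ increases with the radius and $\P(2\Xi>x)\le2^p\P(\Xi>x)$, we have $\E H_{2r\Xi}(y)\le2^p\,\E H_{r\Xi}(y)$. Differentiating Lebesgue measure with respect to $U$ shows that $U(B(y,r))\ge c(y)r^d$ for small $r$ and $U$-almost every $y$. Hence $\E H_{r\Xi}(y)\ge2^{-p}H_r(y)\ge c'(y)r^d$. As $p>d$, the error is $o(\E H_{r\Xi}(y))$.
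\end{proof}

\section{Equilibrium measures and the proof of Theorem \ref{two}}

Here $q\ge0$ and $U$ is absolutely continuous. Integrating (P2) for $O=B_r$ over $x\in B_r$ and over $x\in B_{2r}$, and using Lemma \ref{sojourn}(a), gives
\begin{equation}\label{cap}
\Capa(B_r)\,G(r)\asymp r^d .
\end{equation}
Let $O_r\subset B(y,r)$ be non-empty open sets, and write $T=T_{O_r}$. By (P1) and (P2),
\begin{equation}\label{lsc}
\liminf_{r\downarrow0}\frac{\P_x(T<\zeta)}{\Capa(O_r)}\ge u(y-x)\qquad\text{for every }x .
\end{equation}
The next lemma shows that any excess over this lower bound is detected by the potential measure. Let $u^\lambda$ be a density of $U^\lambda$.

\begin{lemma}\label{excess}
Let $\lambda>0$, and let $f$ be bounded and compactly supported, with $0\le f\le\lambda u^\lambda$. Then $f*u$ is continuous, $V=U-f*U$ is a positive measure, and
\begin{equation}\label{split}
(1+o(1))\,\P(T<\zeta)=(f*u(y)+o(1))\Capa(O_r)+R_r,
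\end{equation}
where
\[
0\le R_r\le\frac{V(B(y,2r))}{U^\lambda(B_r)} .
\]
If $O_r=B(y,r)$, then also $R_r\ge cV(B(y,r))/G(r)$. The supremum of $f*u(y)$ over all such $\lambda$ and $f$ is $u(y)$.
\end{lemma}

\begin{proof}
Continuity holds because $u$ is locally integrable. The resolvent equation gives $V=U^\lambda+(\lambda u^\lambda-f)*U$.

Let $\mathbf e$ be an independent exponential time of rate $\lambda$. The event $\{T<\zeta\}$ is the union of $\{T<\zeta\wedge\mathbf e\}$ and the event that $O_r$ is visited during $(\mathbf e,\zeta)$. By Lemma \ref{sojourn}(c,d), their intersection has probability $o(\P(T<\zeta))$. The second event has probability $\int\lambda u^\lambda(z)\P_z(T<\zeta)\,\dd z$. By (P2),
\[
\int f(z)\P_z(T<\zeta)\,\dd z=\int f*u\,\dd\mu_{O_r}=(f*u(y)+o(1))\Capa(O_r).
\]
So \eqref{split} holds with
\[
R_r=\E[\e^{-\lambda T};T<\zeta]+\int(\lambda u^\lambda-f)(z)\,\P_z(T<\zeta)\,\dd z .
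\]
Both bounds on $R_r$ come from Lemma \ref{sojourn}(b). Finally, the supremum over $f$ is $\lambda u^\lambda*u(y)$, which increases to $u(y)$ as $\lambda\to\infty$ by excessivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{(i) implies (ii).} Under (i), $V(B(y,r))/|B_r|\to u(y)-f*u(y)$. By Lemma \ref{excess}, Lemma \ref{sojourn}(d) and \eqref{cap},
\[
\limsup_{r\downarrow0}\frac{R_r}{\Capa(B_r)}\le C\big(u(y)-f*u(y)\big).
\]
The right-hand side can be made arbitrarily small. Hence \eqref{split} gives $\P(T<\zeta)/\Capa(O_r)\to u(y)$, for balls and for the more general sets in the statement. This argument does not use $u(y)>0$.

\emph{(ii) implies (i).} Take $O_r=B(y,r)$. By \eqref{split}, $R_r/\Capa(B_r)\to u(y)-f*u(y)$. The lower bound on $R_r$ and \eqref{cap} give
\[
\limsup_{r\downarrow0}\frac{V(B(y,r))}{|B_r|}\le C\big(u(y)-f*u(y)\big).
\]
Since $f*U(B(y,r))/|B_r|\to f*u(y)$, statement (i) follows.

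\emph{(ii) implies (iii).} We use the Fatou argument of \cite{Ch,KRS}. For $r<\delta$ we have $S\le T$. The conditioned law on $\mathcal F_S$ therefore has density
\[
\frac{\P_{X_S}(T<\zeta)}{\P(T<\zeta)}\,\1_{(S<\zeta)} .
\]
By (ii) and \eqref{lsc}, its lower limit is at least $\1_{(S<\zeta)}u(y-X_S)/u(y)$, which has mean one by (P3). Scheff\'e's lemma gives convergence in $L^1$, which is (iii). The same proof applies to general $O_r$.

\emph{(iii) implies (ii).} Statement (iii) says that the above densities converge in $L^1$. Let $\mathbf e$ be an independent exponential time, and condition on the path up to $\mathbf e$. Using (P3), we get
\[
\frac{\P_{X_{\mathbf e}}(T<\zeta)}{\P(T<\zeta)}\to\frac{u(y-X_{\mathbf e})}{u(y)}\qquad\text{in }L^1\text{ on }\{\mathbf e<S\wedge\zeta\}.
\]
The limit is positive with positive probability, by (P3) and because $S>0$. The law of $X_{\mathbf e}$ on this event is absolutely continuous, and (i) holds at Lebesgue-almost every point. By the first part of the proof,
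\[
\P_{X_{\mathbf e}}(T<\zeta)/\Capa(B_r)\to u(y-X_{\mathbf e})<\infty
\]
almost surely on that event. Comparing the two limits gives (ii).
\end{proof}

\section*{Appendix: A covering theorem for kernels}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Morse \cite{Mo} extended Besicovitch's covering theorem to sets that are star-shaped with respect to a ball. We need a version for averages of such sets, and we prove it by adapting the usual cone argument.

\begin{proposition}\label{cover}
For each $r\in(0,1]$, let $g_r$ be an average of indicators of sets $\bigcup_{w\in K}B(-w,r)$, where $0\in K\subset B_{r/2}$. Let $U$ and $M$ be finite measures on $\R^d$. Then, for $t>0$, the set
\[
E=\{y:\ \langle M,g_r\rangle_y>t\langle U,g_r\rangle_y\text{ for some }r\}
\]
has outer $U$-measure at most $C_dM(\R^d)/t$. Moreover, \eqref{diff} holds.
\end{proposition}

\begin{proof}
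The kernel $g_r$ takes values in $[0,1]$, equals $1$ on $B_r$ and vanishes off $B_{3r/2}$. We first check the following monotonicity:
\begin{itemize}
\item[$(*)$] $g_r(x+v)\ge g_r(x)$ whenever $|v|\le r/4$ and either $|x|<3r/4$, or $v=-|v|n$ for a unit vector $n$ with $|n-x/|x||\le1/8$.
\end{itemize}
In the first case $x+v\in B_r$. In the second we may assume $|x|\ge3r/4$. Suppose that $p=x+w$ satisfies $|p|<r$, where $|w|<r/2$. Then $p\cdot x/|x|>r/4$, so $p\cdot n>r/8$. Hence
\[
|p+v|^2=|p|^2-2|v|\,p\cdot n+|v|^2\le|p|^2 ,
\]
which proves $(*)$.

Attach to each $y\in E$ a radius as in the definition of $E$. Say that $y$ has class $\ell\ge0$ if this radius lies in $(2^{-\ell-1},2^{-\ell}]$. Starting from $F_{-1}=0$, we define $F_\ell$ inductively. Among the points of class $\ell$ at which $F_{\ell-1}<1$, choose a maximal $2^{-\ell-1}$-separated set $\{y_i\}$, with radii $\rho_i$. Put
\[
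F_\ell=F_{\ell-1}+\sum_ig_{\rho_i}(\cdot-y_i),\qquad F=\lim_{\ell\to\infty}F_\ell .
\]
By maximality, $F\ge1$ on $E$. We show that $F\le C_d$ everywhere.

Fix $z$, and consider only the chosen points with $g_{\rho_i}(z-y_i)>0$. By separation, each class contains a bounded number of them. Partition $\R^d$ into a bounded number of cones, within each of which unit vectors differ by at most $1/8$. Sort the points according to the cone containing $y_i-z$.

Let $y_j$ and $y_k$ belong to the same cone, with classes $\ell_j\le\ell_k-4$. Then $|y_k-z|<\frac32\,2^{-\ell_k}\le\rho_j/4$. Applying $(*)$ with $x=z-y_j$ and $v=y_k-z$ gives
\[
g_{\rho_j}(z-y_j)\le g_{\rho_j}(y_k-y_j).
\]
The sum of these terms over all such $j$ is at most $F_{\ell_k-1}(y_k)<1$. So the points of this cone with class at most $\ell_k$ contribute a bounded amount to $F(z)$. As $k$ is arbitrary, $F(z)\le C_d$. The outer measure of $E$ is therefore at most
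\[
\int F\,\dd U=\sum_i\langle U,g_{\rho_i}\rangle_{y_i}\le\frac1t\sum_i\langle M,g_{\rho_i}\rangle_{y_i}=\frac1t\int F\,\dd M\le\frac{C_dM(\R^d)}{t}.
\]

To deduce \eqref{diff}, fix $\varepsilon>0$. Write $M\le fU+M'+M''$, where $f\ge0$ is bounded, continuous and within $\varepsilon$ of $\dd M/\dd U$ in $L^1(U)$, the measure $M'$ has mass at most $2\varepsilon$, and $M''$ is carried by a compact $U$-null set. The supports of the kernels shrink to a point. So, for $U$-almost every $y$, the ratio in \eqref{diff} tends to $f(y)$ for $fU$, and to $0$ for $M''$. The weak-type bound controls $M'$, and it remains to let $\varepsilon\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.

\bibitem{BS} K.~Bogdan and P.~Sztonyk. Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian. \emph{Studia Math.} 181 (2007), 101--123.

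\bibitem{Ch} L.~Chaumont. Conditionings and path decompositions for L\'evy processes. \emph{Stochastic Process. Appl.} 64 (1996), 39--54.

\bibitem{CR} L.~Chaumont and V.~Rivero. On some transformations between positive self-similar Markov processes. \emph{Stochastic Process. Appl.} 117 (2007), 1889--1909.

\bibitem{Ka81} O.~Kallenberg. Splitting at backward times in regenerative sets. \emph{Ann. Probab.} 9 (1981), 781--799.

\bibitem{Ka99} O.~Kallenberg. Palm measure duality and conditioning in regenerative sets. \emph{Ann. Probab.} 27 (1999), 945--969.

\bibitem{KPS} A.~E. Kyprianou, S.~Palau and T.~Saizmaa. Attraction to and repulsion from a subset of the unit sphere for isotropic stable L\'evy processes. \emph{Stochastic Process. Appl.} 137 (2021), 272--293.

\bibitem{KRS} A.~E. Kyprianou, V.~M. Rivero and W.~Satitkanitkul. Conditioned real self-similar Markov processes. \emph{Stochastic Process. Appl.} 129 (2019), 954--977. arXiv:1510.01781.

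\bibitem{KRSe} A.~E. Kyprianou, V.~Rivero and B.~\c{S}eng\"ul. Conditioning subordinators embedded in Markov processes. \emph{Stochastic Process. Appl.} 127 (2017), 1234--1254. arXiv:1506.07870.

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Mo} A.~P. Morse. Perfect blankets. \emph{Trans. Amer. Math. Soc.} 61 (1947), 418--442.

\bibitem{PT} W.~E. Pruitt and S.~J. Taylor. The potential kernel and hitting probabilities for the general stable process in $\R^N$. \emph{Trans. Amer. Math. Soc.} 146 (1969), 299--321.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
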